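# Non-uniqueness and stable oscillations in the Lotka–Volterra predator–prey system with constant coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** The diffusive Lotka–Volterra predator–prey system with Dirichlet conditions has at most one positive steady state on an interval. Whether this remains true in higher dimensions is a long-standing question. We show that it fails in every dimension $n\ge2$, with constant coefficients and equal diffusion rates, on smooth domains diffeomorphic to a ball. There can be arbitrarily many stable positive steady states, and there can be stable positive periodic solutions. For $n\ge3$, the system reproduces the stable equilibria and cycles of any competitive Lotka–Volterra ODE.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$ be a smooth bounded domain, and let $\lambda,\mu\in\mathbb R$ and $b,c>0$ be constants. We study

$$
\begin{cases}
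u_t=\Delta u+u(\lambda-u-bv)&\text{in }\Omega,\\
v_t=\Delta v+v(\mu+cu-v)&\text{in }\Omega,\\
u=v=0&\text{on }\partial\Omega.
\end{cases}\tag{1}
$$

A *coexistence state* is a steady state with $u,v>0$ in $\Omega$.

### Previous results

The existence of coexistence states was characterised in the 1980s by Blat and Brown [2], Dancer [6] and Li [13]. The best results I know on uniqueness and oscillation are the following.

- López-Gómez and Pardo [15] proved uniqueness for $n=1$.
- Dancer, López-Gómez and Ortega [8] extended this to radially symmetric states.
- López-Gómez and Muñoz-Hernández [14] (November 2026) treat variable coefficients and general boundary conditions. They obtain uniqueness for $n=1$, and in higher dimensions near the curves where a semitrivial state changes stability.
- Lou and Xin [16] (October 2026) found Hopf bifurcations in a predator–prey model with spatially varying coefficients and Neumann conditions. In their examples the positive equilibrium is unique.

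To my knowledge, both uniqueness for (1) with $n\ge2$ and convergence of its positive solutions to steady states have remained open.

### New results

A *stable orbit* is either an equilibrium whose linearisation has spectrum in $\{\operatorname{Re}<0\}$, or a nonconstant periodic orbit whose Floquet multipliers, apart from a simple multiplier $1$, lie in the open unit disc. A *smooth ball* is a smooth bounded domain whose closure is diffeomorphic to a closed ball.

**Theorem 1.** There is $b_0$ with the following property. For all $b,c\ge b_0$, $n\ge2$ and $k\ge1$, there are a smooth ball $\Omega\subset\mathbb R^n$ and $\lambda>\mu>0$ such that (1) has at least $2^k$ stable coexistence states.

**Theorem 2.** There is $b_1$ with the following property. For all $b,c\ge b_1$ and $n\ge2$, there are a smooth ball $\Omega\subset\mathbb R^n$ and $\lambda>\mu>0$ such that (1) has a stable periodic orbit with $u,v>0$.

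**Theorem 3.** Let $n\ge3$, and let $\alpha\in\mathbb R^m$ and $M\in\mathbb R^{m\times m}$ have positive entries. Let $\Gamma_1,\dots,\Gamma_k\subset[0,\infty)^m$ be stable orbits of

$$\dot\xi_j=\xi_j\big(\alpha_j-(M\xi)_j\big),\qquad 1\le j\le m.\tag{2}$$

For every $\epsilon_0>0$ there are a smooth ball $\Omega\subset\mathbb R^n$, constants $\lambda,\mu,b,c,C_0>0$ and disjoint regions $D_1,\dots,D_m\subset\Omega$ such that the following holds. For each $l$, system (1) has a positive stable orbit of the same type as $\Gamma_l$, whose image under $(u,v)\mapsto C_0\big(\int_{D_j}u\big)_j$ is within Hausdorff distance $\epsilon_0$ of $\Gamma_l$.

We make no claim about convex domains or about small $b,c$.

### Method

The starting point is Boutillon's treatment of strongly anisotropic operators [3]. The fast variable relaxes, at a uniform exponential rate, to a *local principal eigenfunction*. The *local principal eigenvalue* then acts as a potential for the slow variable.

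We apply this idea with a discrete slow variable. The domain consists of weakly connected rooms. The fast variable is the position in a room, and the slow variable is the room itself. The geometry then supplies an arbitrary potential on a network, although the coefficients of (1) are constant.

Prey and predator are transmitted through the network by the same resolvent, evaluated at two different spectral parameters. In a hall of six rooms, a $2\times2$ minor of this resolvent has opposite signs at the two parameters. This produces bistability.

The proofs do not use the theorems of [3]. Rooms-and-passages constructions go back to [5, 7, 11]; see [4] for a recent one for Dirichlet eigenvalues. Our corrector is of the torsion type used in [1]. Realising vector fields on invariant manifolds is in the spirit of [9].

## 2. Persistence of stable orbits

We use two standard facts about ODEs.

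**(Reg)** Let $\Gamma$ be a stable orbit of a vector field $F$, and let $F_\varepsilon\to F$ in $C^1$ near $\Gamma$. For small $\varepsilon$, $F_\varepsilon$ has a stable orbit $\Gamma_\varepsilon\to\Gamma$ of the same type. It attracts a neighbourhood of $\Gamma$ that does not depend on $\varepsilon$.

**(Sing)** (Tikhonov–Fenichel [10].) Consider a smooth system
$$\dot x=f(x,z,\varepsilon),\qquad \varepsilon^r\dot z=g(x,z,\varepsilon),$$
where $r\ge1$ is an integer. Suppose that $g(x,z_0(x),0)=0$ and that $D_zg(x,z_0(x),0)$ has spectrum in $\{\operatorname{Re}<0\}$. If $\Gamma$ is a stable orbit of $\dot x=f(x,z_0(x),0)$, then the conclusion of (Reg) holds with limit $\{(x,z_0(x)):x\in\Gamma\}$.

**Sign principle.** In either case, suppose that the limit orbit is nonnegative and that the perturbed system preserves nonnegativity. Then $\Gamma_\varepsilon$ is nonnegative, since it is the $\omega$-limit set of a point of the limit orbit.

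## 3. Domains with a prescribed bottom of the spectrum

A *plan* in $\mathbb R^{n_0}$, $n_0\ge2$, consists of disjoint open *rooms* $R_1,\dots,R_N$ and finitely many *sites*. Each room is a box or an equilateral triangle. All rooms have the same principal Dirichlet eigenvalue $\kappa$. There are three kinds of site.

- A *free site* lies in the interior of a face of one room and in the closure of no other room.
- A *window* lies in the interiors of faces of two rooms.
- A *junction* (for $n_0=2$) is the centre of a regular hexagon formed by six triangular rooms.

We require that every room has a free site and that two rooms share at most one site. We also require that the union of the rooms with sufficiently small open balls about the sites has connected complement.

Number the rooms at a junction cyclically by $0,\dots,5$. Let $K$ be the $6\times6$ matrix with zero diagonal and
$$K_{kl}=12,\ 4,\ 3\quad\text{when $k,l$ have cyclic distance }1,\ 2,\ 3.$$

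A symmetric $N\times N$ matrix $L$ is *admissible* if its off-diagonal entries are negative for rooms sharing a window, equal to $-K_{kl}$ for rooms sharing a junction, and zero otherwise. **Its diagonal is arbitrary.**

For $n\ge n_0$, let $\varphi_p\ge0$ be the $L^2$-normalised principal eigenfunction of $R_p\times(0,1)^{n-n_0}$. All functions are extended by zero.

**Proposition 4.** Let $L$ be admissible and $n\ge n_0$. For small $\delta>0$ there are smooth balls $\Omega_\delta\subset\mathbb R^n$ of bounded volume, numbers $\kappa_\delta$ with a positive limit, and orthonormal bases $(f_p^\delta)$ of the span of the first $N$ Dirichlet eigenfunctions, such that:

(a) the matrix of $-\Delta$ in this basis is $\kappa_\delta\,\mathrm{Id}+\delta L_\delta$, with $L_\delta\to L$;

(b) $\lambda_{N+1}(\Omega_\delta)\ge\kappa_\delta+\gamma$, with $\gamma>0$ independent of $\delta$;

(c) $f_p^\delta\to\varphi_p$ in $L^2(\mathbb R^n)$.

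**Proof.** Let $G_D$ be the Dirichlet Green operator of an open set $D$, acting on $L^2(\mathbb R^n)$. We use the following criterion.

> $(*)$ Let $D_j,D$ lie in a fixed ball. Suppose that each compact subset of $D$ lies in $D_j$ for large $j$, and that weak $H^1$ limit points of sequences $\psi_j\in H_0^1(D_j)$ belong to $H_0^1(D)$. Then $\|G_{D_j}-G_D\|\to0$.

Indeed, if $g_j\rightharpoonup g$ in $L^2$, then $G_{D_j}g_j$ is bounded in $H^1$ and its only weak limit point is $G_Dg$. By Rellich's theorem the convergence is strong in $L^2$, which gives $(*)$.

In Steps 1–4 we take $n=n_0$.

*Step 1: opening the sites.* Let $a$ be a site of $R_p$. Near $a$, the room coincides with $a+\mathcal C_{a,p}$, where $\mathcal C_{a,p}$ is a half-space or a sector of angle $\pi/3$.

The function $\varphi_p$ is a product of sines. For a triangle of height $h$, it is a multiple of $\prod_{i=1}^3\sin(\pi d_i/h)$, where the $d_i$ are the distances to the sides. Its leading Taylor term at $a$ is therefore a homogeneous harmonic polynomial $h_{a,p}$, positive in $\mathcal C_{a,p}$ and zero on its boundary. The degree is $\nu_a=1$ at free sites and windows, and $\nu_a=3$ at junctions.

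For constants $\tau_a>0$ to be chosen, put
$$
s_a=(\delta\tau_a)^{1/(n+2\nu_a-2)},\qquad O_0=\bigcup_pR_p,\qquad O_\delta=O_0\cup\bigcup_aB(a,s_a).
$$
As $\delta\to0$, a weak limit of functions in $H_0^1(O_\delta)$ vanishes outside $O_0$ and has zero trace on each $\partial R_p$. So it belongs to $H_0^1(O_0)$, and $(*)$ gives $G_{O_\delta}\to G_{O_0}$.

The blow-up at $a$ is $\mathcal O_a=B(0,1)\cup\bigcup_p\mathcal C_{a,p}$. Let $\mathcal D_a$ be the completion of $C_c^\infty(\mathcal O_a)$ in the norm $\|\nabla\psi\|_2$, and set
$$\ell_{a,p}(\psi)=\int_{\partial\mathcal C_{a,p}\cap B(0,1)}|\nabla h_{a,p}|\,\psi\,dS.$$
Test functions vanish on $\partial\mathcal C_{a,p}\setminus B(0,1)$. The Poincaré and trace inequalities in $B(0,2)$ therefore show that $\ell_{a,p}\in\mathcal D_a^*$.

Put $\ell_{a,p}=0$ if $a\notin\partial R_p$. Let $T^a$ be the Gram matrix of $(\ell_{a,p})_p$ in $\mathcal D_a^*$, and let $T=\sum_a\tau_aT^a$.

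*Step 2: the correctors.* Let $e_p=\kappa G_{O_\delta}\varphi_p-\varphi_p$. We claim that
$$
\|e_p\|_2^2=o(\delta),\qquad \kappa\langle e_p,\varphi_q\rangle=\int\nabla e_p\cdot\nabla e_q=\delta T_{pq}+o(\delta).\tag{3}
$$

Fix $x\in\mathbb R^N$, and put $e=\sum x_pe_p$ and $\varphi=\sum x_p\varphi_p$. For $\psi\in H_0^1(O_\delta)$,
$$
\int\nabla e\cdot\nabla\psi=\kappa\int\varphi\psi-\int\nabla\varphi\cdot\nabla\psi
=\sum_px_p\int_{\partial R_p}|\nabla\varphi_p|\,\psi\,dS=:\ell(\psi).\tag{4}
$$
Thus $e$ is orthogonal to $H_0^1(O_0)$ in the Dirichlet product. Taking $\varphi=\varphi_q$ and $\psi=e_p$ gives the exact equality in (3). Moreover, a weak limit of $e/\|\nabla e\|_2$ belongs to $H_0^1(O_0)$ and is orthogonal to it, so it is zero. By Rellich's theorem,
$$\|e\|_2=o(1)\,\|\nabla e\|_2.\tag{5}$$

Let $\psi$ be supported in a small fixed ball about $a$, and write $\psi(a+s_ay)=s_a^{\nu_a}\tilde\psi(y)$. Scaling and Taylor's formula give
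$$
\|\nabla\psi\|_2^2=\delta\tau_a\|\nabla\tilde\psi\|_2^2,\qquad
\ell(\psi)=\delta\tau_a\Big(\sum_px_p\ell_{a,p}(\tilde\psi)+O(s_a)\|\nabla\tilde\psi\|_2\Big).\tag{6}
$$

For the lower bound, use $\|\nabla e\|_2^2=\sup_\psi\big(2\ell(\psi)-\|\nabla\psi\|_2^2\big)$. Test with sums of rescaled fixed functions in $C_c^\infty(\mathcal O_a)$. This gives $\liminf\delta^{-1}\|\nabla e\|_2^2\ge x\cdot Tx$.

For the upper bound, take fixed cut-offs $0\le\chi_a\le1$ with small disjoint supports, equal to $1$ near $a$. By (5),
$$\sum_a\|\nabla(\chi_ae)\|_2^2\le(1+o(1))\|\nabla e\|_2^2.$$
By (6) and the Cauchy–Schwarz inequality,
$$
\|\nabla e\|_2^2=\sum_a\ell(\chi_ae)\le\big(\delta\,x\cdot Tx+o(\delta)\big)^{1/2}\|\nabla e\|_2.
$$
Polarisation and (5) complete the proof of (3).

*Step 3: the local matrices.* At a free site, $T^a$ has a single nonzero entry, which is diagonal and positive. At a window, the two functionals are positive multiples of one nonzero functional. So the corresponding off-diagonal entry is positive.

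At a junction we may assume, up to a rotation and a common factor, that
$$\mathcal C_k=\{|\arg z-k\pi/3|<\pi/6\},\qquad h_k=(-1)^k\operatorname{Re}z^3\quad\text{on }\mathcal C_k.$$
Extend $h_k$ by zero. The set $\mathcal O_a$ is the plane slit along six rays from radius $1$ to infinity. It is the conformal image of the unit disc under
$$z=2^{1/3}\zeta(1-\zeta^6)^{-1/3},$$
a multiple of the sixth-root transform of the Koebe function. Each $\mathcal C_k$ corresponds to the sector $\Sigma_k$ of the disc with the same angles.

We work in the variable $\zeta$. Let $\zeta_k=e^{ik\pi/3}$ and $P_k(\zeta)=(1-|\zeta|^2)/|\zeta_k-\zeta|^2$. Expanding in power series gives
$$\operatorname{Re}z^3=\operatorname{Re}\frac{2\zeta^3}{1-\zeta^6}=\frac16\sum_{k=0}^5(-1)^kP_k.$$
Hence the poles cancel in $g_k=P_k/6-h_k$. This function is Lipschitz on the closed disc and zero on the circle. By conformal invariance it defines an element of $\mathcal D_a$. For test functions $\psi$,
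$$\int\nabla g_k\cdot\nabla\psi=-\int\nabla h_k\cdot\nabla\psi=\ell_{a,k}(\psi).$$
So $g_k$ represents $\ell_{a,k}$. For $k\ne l$, the entry $T^a_{kl}=\ell_{a,l}(g_k)$ is therefore the integral of $\frac16P_k|\nabla h_l|$ over the two radii bounding $\Sigma_l$.

Apply Green's formula to $h_l$ and $P_k/6$ on $\Sigma_l\setminus B(\zeta_l,r)$. Both functions are harmonic there and vanish on the unit circle. In polar coordinates at $\zeta_l$, with $\theta$ measured from the inner normal, their leading terms are
$$\frac{\cos\theta}{3r}\qquad\text{and}\qquad\frac{r\cos\theta}{3|\zeta_k-\zeta_l|^2}.$$
Letting $r\to0$, and using $|\zeta_k-\zeta_l|^2=1,3,4$ at cyclic distances $1,2,3$, we obtain
$$
T^a_{kl}=\frac{2}{9|\zeta_k-\zeta_l|^2}\int_{-\pi/2}^{\pi/2}\cos^2\theta\,d\theta=\frac{\pi}{108}K_{kl}.
$$

We can thus choose $\tau_a$ at the windows and junctions so that $T_{pq}=-L_{pq}$ for $p\ne q$. We then choose $\tau_a$ at the free sites so that $T=t_0\,\mathrm{Id}-L$, for some large $t_0$.

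*Step 4: the spectral cluster.* The operator $\kappa G_{O_0}$ has top eigenvalue $1$, with multiplicity $N$. Norm convergence gives (b).

Let $\Pi$ be the spectral projection for the top $N$ eigenvalues of $\mathcal G=\kappa G_{O_\delta}$. Since $(\mathcal G-1)\varphi_p=e_p$, the gap and (3) give $\|(1-\Pi)\varphi_p\|_2\le C\|e_p\|_2=o(\sqrt\delta)$. Hence the Gram matrix of $(\Pi\varphi_p)$ is $\mathrm{Id}+o(\delta)$, and
$$
\langle(\mathcal G-1)\Pi\varphi_p,\Pi\varphi_q\rangle
=\langle e_p,\varphi_q\rangle-\langle e_p,(1-\Pi)\varphi_q\rangle=\delta T_{pq}/\kappa+o(\delta).
$$
Orthonormalise $(\Pi\varphi_p)$ using the inverse square root of its Gram matrix. The resulting basis satisfies (c). In it, $-\Delta=\kappa\mathcal G^{-1}$ has matrix $\kappa\,\mathrm{Id}-\delta T+o(\delta)$. This is (a), with $\kappa_\delta=\kappa-\delta t_0$.

*Step 5: higher dimensions and smooth balls.* By separation of variables, (a)–(c) hold for $O=O_\delta\times(0,1)^{n-n_0}$, with $\kappa_\delta$ increased by $(n-n_0)\pi^2$. The complement of $O$ is connected.

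Fix $\delta$. It suffices to approximate $G_O$ in norm by Green operators of smooth balls of volume at most $|O|+1$. A close enough approximation changes the basis, the matrix in (a) and $\lambda_{N+1}$ by at most $\delta^2$.

Exhaust $O$ by smooth open sets $D\Subset O$. The connected set $\mathbb R^n\setminus O$ lies in the unbounded component of $\mathbb R^n\setminus\overline D$. We may therefore fill in the bounded components without leaving $O$. By $(*)$, it is now enough to approximate $G_D$ when $D$ is smooth and $X=S^n\setminus\overline D$ is connected. Here $S^n=\mathbb R^n\cup\{\infty\}$.

Give $X$ a complete Riemannian metric. The cut locus of $\infty$ is a null set, and its complement is the diffeomorphic image of a star-shaped open set. So there are increasing, smoothly embedded closed balls $Z_j\subset X$ that contain $\infty$ in their interiors and exhaust $X$ up to a null set.

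By the disc theorem [17], $S^n\setminus Z_j$ is a smooth ball. These domains decrease to $D$ up to a null set. Since $D$ is smooth, an $H^1$ function vanishing almost everywhere outside $D$ belongs to $H_0^1(D)$. Thus $(*)$ applies. ∎

## 4. From networks to the PDE

Let $\vartheta_p=\int\varphi_p^3$. The *network system* is
$$
\begin{aligned}
\dot U_p&=-(LU)_p-\vartheta_pU_p(W_p+U_p/c),\\
\dot W_p&=-(LW)_p-2W_p+\vartheta_pW_p(U_p-W_p/b).
\end{aligned}\tag{7}
$$
Changing $n$ multiplies all $\vartheta_p$ by one constant, which only rescales $(U,W)$.

**Proposition 5.** Let $L$ be admissible. Let $\Gamma$ be a nonnegative stable orbit of (7) on which $U\ne0$ and $W\ne0$. For small $\delta$, system (1) on $\Omega_\delta$, with $\lambda=\kappa_\delta$ and $\mu=\kappa_\delta-2\delta$, has a positive stable orbit of the same type. In the variables $(cu/\delta,\,bv/\delta)$, this orbit converges in $L^2$ to
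$$\Big\{\Big(\sum U_p\varphi_p,\ \sum W_p\varphi_p\Big):(U,W)\in\Gamma\Big\}.$$

**Proof.** Constants below do not depend on $\delta$. Write $f_p=f_p^\delta$.

*Uniform relaxation.* The Dirichlet heat kernel is dominated by the Gaussian kernel. Hence $\|e^{t\Delta}\|_{\infty\to\infty}\le1$ and $\|e^\Delta\|_{2\to\infty}\le1$. With (a), this gives $\|f_p\|_\infty\le C$.

The volumes are bounded, so the orthogonal projection $\Pi$ onto the span of the $f_p$ is uniformly bounded on $C_0(\Omega_\delta)$. Using (b) up to time $t-1$ and then smoothing for one unit of time, we get
$$\|e^{t(\Delta+\kappa_\delta)}(1-\Pi)\|_{\infty\to\infty}\le Ce^{-\gamma t},\qquad t\ge0.\tag{8}$$
By (c) and the uniform bound,
$$\int f_pf_qf_r\longrightarrow\begin{cases}\vartheta_p&\text{if }p=q=r,\\0&\text{otherwise.}\end{cases}\tag{9}$$

*Reduction.* For $Y=(cu/\delta,\,bv/\delta)$, system (1) reads
$$Y_t=(\Delta+\kappa_\delta)Y+\delta\mathcal N(Y),\qquad
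\mathcal N(Y)=\big(-Y_1(Y_2+Y_1/c),\ Y_2(Y_1-2-Y_2/b)\big).$$
For $x=(U,W)\in\mathbb R^{2N}$, write $x\cdot f=(\sum U_pf_p,\sum W_pf_p)$. Choose $R$ such that $\|x\cdot f\|_\infty\le R-1$ for all $x$ near $\Gamma$.

In $\mathcal N$, replace each $Y_i$ by $\chi(Y_i)$, where $\chi\in C_c^\infty(\mathbb R)$ is the identity on $[-R,R]$. Then $\mathcal N$ and its first two derivatives are uniformly bounded on $C_0(\Omega_\delta)^2$. The truncated system preserves nonnegativity, since each component solves a linear heat equation with bounded potential.

Write $Y=x\cdot f+z$ with $\Pi z=0$. Then
$$x_t=\delta\big(-L_\delta x+\langle\mathcal N(Y),f\rangle\big),\qquad z_t=(\Delta+\kappa_\delta)z+\delta(1-\Pi)\mathcal N(Y),$$
where $L_\delta$ acts on both components of $x$.

We apply the invariant manifold theorem [12, §6.1]. Its constants depend only on (8) and on the bounds just stated. For small $\delta$ it gives the following.

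- There is an invariant $C^1$ graph $z=\sigma(x)$ with $\|\sigma\|+\|D\sigma\|\le C\delta$.
- For every solution $(x,z)$ there is a solution $(\tilde x,\sigma(\tilde x))$ on the graph such that
$$\delta^{-1}|x(t)-\tilde x(t)|+\|z(t)-\sigma(x(t))\|_\infty\le Ce^{-\gamma t/2}\|z(0)-\sigma(x(0))\|_\infty.\tag{10}$$

In the time $\delta t$, the vector field on the graph is $-L_\delta x+\langle\mathcal N(x\cdot f+\sigma(x)),f\rangle$. By (9), it converges to (7) in $C^1$ near $\Gamma$. By (Reg), it has a stable orbit $\Gamma_\delta\to\Gamma$. The truncation is inactive near the lift of $\Gamma_\delta$ to the graph, so this lift is an orbit of (1).

*Stability.* The linearised flow preserves the tangent spaces of the graph. Differentiating (10) at points of the graph shows that the induced flow on the quotient decays exponentially. The lifted orbit is therefore stable.

*Positivity.* Take $x^0\in\Gamma$, and use the componentwise positive part of $x^0\cdot f$ as initial datum for the truncated system. This datum is uniformly bounded. Its $x$-coordinate tends to $x^0$, by (c) and $x^0\ge0$.

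By (10) and (Reg), this nonnegative solution converges to the lifted orbit. So the orbit is nonnegative. Neither component vanishes identically, since $U,W\ne0$ on $\Gamma$. The strong maximum principle gives $u,v>0$. ∎

## 5. Reduction of the network

Let $J$, $I$ and $P$ be finite sets, which will index prey rooms, predator rooms and passive rooms. A *hall* is a triple $(H,C_J,C_I)$ in which:

- $H\in\mathbb R^{P\times P}$ is symmetric and positive definite, with nonpositive off-diagonal entries;
- $C_J\in\mathbb R^{P\times J}$ and $C_I\in\mathbb R^{P\times I}$ have nonnegative entries.

Then $H^{-1}$ and $(H+2)^{-1}$ have nonnegative entries. Define the *transmission matrices*
$$A=C_I^{\mathsf T}H^{-1}C_J,\qquad B=C_J^{\mathsf T}(H+2)^{-1}C_I.$$
For $\alpha\in\mathbb R^J$ and $\beta\in\mathbb R^I$, consider
$$\dot\xi_j=\xi_j\big(\alpha_j-(Bw)_j\big),\qquad\dot w_i=(A\xi)_i-\beta_iw_i.\tag{11}$$

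The *graph of the hall* has vertex set $P\sqcup J\sqcup I'\sqcup I$, where $I'$ is a copy of $I$. Its edges are:

- $pq$, when $H_{pq}<0$;
- $pj$, when $(C_J)_{pj}>0$;
- $pi'$, when $(C_I)_{pi}>0$;
- $i'i$, for each $i\in I$.

**Proposition 6.** Fix positive weights $\vartheta$ on this graph that are constant on $I\cup J$. Take finitely many stable orbits of (11) on which $\xi\ge0$, $\xi\ne0$ and all $w_i>0$. Then there is a symmetric matrix $L$ with the following properties.

1. Its off-diagonal entries are negative on the edges and zero elsewhere. On $P\times P$ they equal those of $H$.
2. For all sufficiently large $b,c$, system (7) has corresponding distinct nonnegative stable orbits of the same types, with $U\ne0$ and $W\ne0$.

After multiplication by a common constant, the $U_J$-projections of these orbits can be made arbitrarily close to the $\xi$-projections of the given ones.

**Proof.** Rescale so that $\vartheta=1$ on $I\cup J$. By (Reg) and the sign principle, it suffices to treat $1/b=1/c=0$.

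*Step 1: weak coupling to a hall.* For any hall, consider the symmetric matrix on $P\sqcup J\sqcup I$ with blocks
$$L_{PP}=H,\qquad L_{PJ}=-\varepsilon C_J,\qquad L_{PI}=-\varepsilon C_I,\qquad L_{IJ}=0,$$
$$L_{JJ}=-\varepsilon^2\operatorname{diag}\alpha,\qquad L_{II}=-2\,\mathrm{Id}+\varepsilon^2\operatorname{diag}\beta.$$
Substitute
$$U_J=x,\quad W_I=y,\quad U_P=\varepsilon z_1,\quad W_P=\varepsilon z_2,\quad U_I=\varepsilon^2z_3,\quad W_J=\varepsilon^2z_4.$$
In the time $\varepsilon^2t$, with products of vectors taken componentwise, (7) becomes
$$
\begin{aligned}
\dot x&=\alpha x+C_J^{\mathsf T}z_1-xz_4,&
\dot y&=-\beta y+C_I^{\mathsf T}z_2+yz_3,\\
\varepsilon^2\dot z_1&=-Hz_1+C_Jx+O(\varepsilon),&
\varepsilon^2\dot z_2&=-(H+2)z_2+C_Iy+O(\varepsilon),\\
\varepsilon^2\dot z_3&=(2-y)z_3+C_I^{\mathsf T}z_1+O(\varepsilon^2),\quad&
\varepsilon^2\dot z_4&=(x-2)z_4+C_J^{\mathsf T}z_2+O(\varepsilon^2).
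\end{aligned}
$$
The error terms are polynomials in $\varepsilon$ and the unknowns. The fast Jacobian at $\varepsilon=0$ is block triangular. It is stable in the region where $x_j<2<y_i$ for all $i,j$. There (Sing) applies, with reduced system
$$
\begin{aligned}
\dot x_j&=x_j\Big(\alpha_j-\frac{(By)_j}{2-x_j}\Big)+(Ex)_j,\\
\dot y_i&=y_i\Big(-\beta_i+\frac{(Ax)_i}{y_i-2}\Big)+(Fy)_i,
\end{aligned}\tag{12}
$$
where $E=C_J^{\mathsf T}H^{-1}C_J$ and $F=C_I^{\mathsf T}(H+2)^{-1}C_I$.

The limiting values of $z_1,\dots,z_4$ are nonnegative when $x\ge0$. So every nonnegative stable orbit of (12) in this region yields a nonnegative stable orbit of (7).

*Step 2: removing $E$ and $F$.* We use the rooms $I'$ as filters that pass prey and attenuate predators. For small $\eta>0$, define a new hall on $P\sqcup I'$ by
$$
\tilde H=\begin{pmatrix}H&-\eta^3C_I\\-\eta^3C_I^{\mathsf T}&\eta^3\,\mathrm{Id}\end{pmatrix},\qquad
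\tilde C_J=\eta^{1/2}\begin{pmatrix}C_J\\0\end{pmatrix},\qquad
\tilde C_I=\eta^{-5/2}\begin{pmatrix}0\\\mathrm{Id}\end{pmatrix}.
$$
The Schur complement $H-\eta^3C_IC_I^{\mathsf T}$ is positive definite, hence so is $\tilde H$. Block inversion gives
$$
\begin{aligned}
(\tilde H^{-1})_{PP}&=H^{-1}+O(\eta^3),&
(\tilde H^{-1})_{I'P}&=C_I^{\mathsf T}H^{-1}+O(\eta^3),\\
((\tilde H+2)^{-1})_{PI'}&=\tfrac12\eta^3(H+2)^{-1}C_I+O(\eta^6),\quad&
((\tilde H+2)^{-1})_{I'I'}&=\frac{\mathrm{Id}}{2+\eta^3}+O(\eta^6).
\end{aligned}
$$
The matrices in (12) for the new hall are therefore
$$
\tilde A=\eta^{-2}(A+o(1)),\quad\tilde B=\tfrac12\eta(B+o(1)),\quad\tilde E=O(\eta),\quad\tilde F=\frac{\eta^{-5}}{2+\eta^3}\,\mathrm{Id}+O(\eta).
$$
Take $\tilde\beta_i=\beta_i+\eta^{-5}/(2+\eta^3)$, and substitute $x=4\eta\xi$ and $y=4w/\eta$. Then (12) becomes
$$
\dot\xi_j=\xi_j\Big(\alpha_j-\frac{(Bw)_j}{1-2\eta\xi_j}\Big)+o(1),\qquad
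\dot w_i=\frac{w_i}{w_i-\eta/2}(A\xi)_i-\beta_iw_i+o(1).
$$
This converges to (11) in $C^1$ on compact subsets of $\{w_i>0\text{ for all }i\}$. On such sets $x_j<2<y_i$ for small $\eta$. The system preserves $\xi\ge0$, because $\tilde E$ has nonnegative entries.

Fix a small $\eta$ using (Reg) and the sign principle. Then apply Step 1 to the new hall, with $\varepsilon$ small. ∎

**Fast predators.** We need one more limit, within the family (11). Fix $I_0\subset I$ and $\beta_0>0$. For $i\in I_0$, multiply column $i$ of $C_I$ by $s$, take $\beta_i=s^2\beta_0$, and write $w_i=\hat w_i/(s\beta_0)$. In terms of the original $A$ and $B$,
$$(s^2\beta_0)^{-1}\dot{\hat w}_i=(A\xi)_i-\hat w_i,$$
and the term $B_{ji}w_i$ becomes $B_{ji}\hat w_i/\beta_0$. By (Sing) and the sign principle, as $s\to\infty$, it suffices to find nonnegative stable orbits of
$$
\dot\xi_j=\xi_j\Big(\alpha_j-\frac1{\beta_0}\sum_{i\in I_0}B_{ji}(A\xi)_i-\sum_{i\notin I_0}B_{ji}w_i\Big),\qquad
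\dot w_i=(A\xi)_i-\beta_iw_i\quad(i\notin I_0),\tag{13}
$$
on which $(A\xi)_i>0$ for $i\in I_0$ and $w_i>0$ for $i\notin I_0$.

## 6. Proofs of the theorems

### The hexagonal hall

Let $P=\{0,\dots,5\}$ and $I=J=\{1,2\}$. Let $\mathbf e_0,\dots,\mathbf e_5$ be the standard basis vectors. For $d\in[4,5]$, put
$$H=\operatorname{diag}(600,600,d,600,600,d)-K,\qquad C_I=(\mathbf e_0,\mathbf e_3),\qquad C_J=(\mathbf e_1,\mathbf e_4).$$

**Lemma 7.** This is a hall, and $A,B$ have positive entries. There is $\rho_0>1$ such that, for every $\rho\in(1,\rho_0]$, some $d\in[4,5)$ makes $BA$ a positive multiple of
$$M_\rho=\begin{pmatrix}1&\rho\\\rho&1\end{pmatrix}.$$

**Proof.** The matrix $H$ maps the positive vector $(1,1,33,1,1,33)$ to a vector with entries $53$ and $33d-131$, all positive. So $H$ is an irreducible, symmetric, nonsingular M-matrix. It is therefore positive definite, and $(H+s)^{-1}$ has positive entries for $s\ge0$.

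The shift $k\mapsto k+3$ commutes with $H$. Hence $A$, $B$ and $BA$ are symmetric, each with equal diagonal entries. On vectors satisfying $x_{k+3}=-x_k$, the matrix $H$ acts in the coordinates $(x_0,x_1,x_2)$ as
$$H^-=\begin{pmatrix}603&-8&8\\-8&603&-8\\8&-8&d+3\end{pmatrix}.$$
By Cramer's rule,
$$
((H+s)^{-1})_{01}-((H+s)^{-1})_{04}=((H^-+s)^{-1})_{01}=\frac{8(d+s-5)}{\det(H^-+s)}.
$$
The left side is $A_{11}-A_{12}$ for $s=0$ and $B_{11}-B_{12}$ for $s=2$. Therefore
$$(BA)_{11}-(BA)_{12}=\frac{64(d-5)(d-3)}{\det H^-\,\det(H^-+2)}.$$
This is negative for $4\le d<5$ and zero for $d=5$. The claim follows from the continuity of $(BA)_{12}/(BA)_{11}$ in $d$. ∎

**The planar plan.** Divide a regular hexagon of side $1$ into triangles $0,\dots,5$. Each has principal eigenvalue $16\pi^2/3$, and so does a square of side $\sqrt{3/8}<1$. At the middles of four outer sides, attach straight rows of such squares, pointing outwards.

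| Triangle | Squares, in order from the hexagon |
|---|---|
| 0 | $I'_1,\ I_1$ |
| 1 | $J_1$ |
| 3 | $I'_2,\ I_2$ |
| 4 | $J_2$ |

The rows are disjoint whatever their lengths, since they lie in the outward half-strips over different sides of a convex polygon.

Put a junction at the centre and a window in the middle of each contact along a row. Every room has an exposed piece of wall, where we put a free site. After the sites are opened, each remaining wall segment is attached to the exterior, so the complement is connected.

This is a plan. The matrix given by Proposition 6 for the hexagonal hall is admissible for it.

### Proof of Theorem 1

Take $\rho=\rho_0$, $I_0=I$ and $\alpha=(1,1)$. Choose $d$ and $\beta_0$ so that $BA/\beta_0=M_\rho$. Then (13) is
$$\dot\xi_1=\xi_1(1-\xi_1-\rho\xi_2),\qquad\dot\xi_2=\xi_2(1-\rho\xi_1-\xi_2).$$
The equilibria $(1,0)$ and $(0,1)$ both have eigenvalues $-1$ and $1-\rho<0$. At both, $A\xi$ has positive entries.

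Proposition 6 gives an admissible $L$ and a number $b_0$ such that, for $b,c\ge b_0$, system (7) has two nonnegative stable equilibria with $U,W\ne0$.

Now take $k$ distant translates of the plan, with the block diagonal matrix $L\oplus\dots\oplus L$. The network system is a product, so it has at least $2^k$ such equilibria. Proposition 5 turns them into $2^k$ distinct stable coexistence states, in any dimension $n\ge2$. The number $b_0$ depends on neither $k$ nor $n$. ∎

### Proof of Theorem 2

Extend the row at triangle $1$ to four squares $J_1,\ P_*,\ I'_3,\ I_3$. Add the passive room $P_*$ to the hall, with diagonal entry $1$ and no coupling to the hexagon. Give it weight $1$ in column $1$ of $C_J$. The new third column of $C_I$ has weight $\sqrt{24}$ at $P_*$ and is zero elsewhere.

The only new nonzero transmission coefficients are $A_{31}=\sqrt{24}$ and $B_{13}=\sqrt{24}/3$.

Let $\sigma>1$ and let $\Lambda$ be large. Take
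$$I_0=\{1,2\},\qquad\alpha=(\Lambda+4,\Lambda),\qquad\beta_3=1,\qquad w_3=\sqrt{24}\,z.$$
By Lemma 7, we can choose $d$ and $\beta_0$ so that the two fast predators contribute the matrix $\Lambda M_{1+2\sigma/\Lambda}$. Then (13) is
$$
\begin{aligned}
\dot\xi_1&=\xi_1\big(\Lambda(1-\xi_1-\xi_2)-2\sigma\xi_2+4-8z\big),\\
\dot\xi_2&=\xi_2\big(\Lambda(1-\xi_1-\xi_2)-2\sigma\xi_1\big),\\
\dot z&=\xi_1-z.
\end{aligned}\tag{14}
$$
Put $S=\xi_1+\xi_2$, $q=\frac12\log(\xi_1/\xi_2)$ and $\omega=2z-1$. Then
$$
\Lambda^{-1}\dot S=S(1-S)+O(\Lambda^{-1}),\qquad
\dot q=\sigma S\tanh q-2\omega,\qquad
\dot\omega=S(1+\tanh q)-1-\omega.
$$
As $\Lambda\to\infty$, (Sing) applies at $S=1$. The reduced system is
$$\dot q=\sigma\tanh q-2\omega,\qquad\dot\omega=\tanh q-\omega,$$
or equivalently
$$\ddot q+(1-\sigma\operatorname{sech}^2q)\,\dot q+(2-\sigma)\tanh q=0.$$

The linearisation at the origin has trace $\sigma-1$ and determinant $2-\sigma$. Its eigenvalues cross the imaginary axis transversally at $\sigma=1$. At that value the equation is
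$$\ddot q+q=-q^2\dot q+\tfrac13q^3+\text{terms of order at least }5.$$
There are no quadratic terms, so the amplitude equation of the normal form is $\dot r=-r^3/8+O(r^5)$. The Hopf bifurcation is thus nondegenerate and supercritical.

Fix $\sigma>1$ close to $1$, so that there is a small stable periodic orbit. Then fix $\Lambda$ large. System (14) has a stable periodic orbit near $(\frac12,\frac12,\frac12)$. Propositions 6 and 5 complete the proof. ∎

### Proof of Theorem 3

Let $I=J=\{1,\dots,m\}$, and put
$$B=\theta(\mathrm{Id}+\varsigma\mathbf 1\mathbf 1^{\mathsf T}),\qquad A=B^{-1}M.$$
Choosing first $\varsigma>0$ and then $\theta>0$ small gives $A_{ij}>B_{ji}>0$ for all $i,j$.

Let $P=I\times J$, and let $H$ be diagonal with entries
$$h_{ij}=\frac{2B_{ji}}{A_{ij}-B_{ji}}.$$
Set $(C_J)_{(i,j),j}=1$ and $(C_I)_{(i,j),i}=h_{ij}A_{ij}$, with all other entries zero. The transmission matrices of this hall are $A$ and $B$. With $I_0=I$ and $\beta_0=1$, system (13) is exactly (2).

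The origin is an unstable equilibrium of (2), so $\xi\ne0$ on each $\Gamma_l$. Hence $A\xi$ has positive entries there.

The graph of this hall is realised in $\mathbb R^3$ by the following congruent boxes, where $\ell=2m+1$:
$$
\begin{aligned}
J_j&=(2j-1,2j)\times(0,\ell)\times(-1,0),\\
P_{ij}&=(2j-1,2j)\times(2i-1,2i)\times(0,\ell),\\
I'_i&=(0,\ell)\times(2i-1,2i)\times(\ell,\ell+1),\\
I_i&=(0,\ell)\times(2i-1,2i)\times(\ell+1,\ell+2).
\end{aligned}
$$
These are two crossing families of separated bars, joined by pillars. Put a window at the centre of each contact and a free site on each box. The boxes enclose no cavity, so this is a plan.

Apply Propositions 6 and 5, and let $D_j=\Omega_\delta\cap\big(J_j\times(0,1)^{n-3}\big)$. Along the resulting orbits,
$$\frac c\delta\int_{D_j}u=U_j\int\varphi_j+o(1),$$
and $\int\varphi_j$ does not depend on $j$. The last statement of Proposition 6 gives the required approximation. ∎
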